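\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Effective Pila--Wilkie without parameterization]{A short proof of the effective Pila--Wilkie theorem for Pfaffian sets, without parameterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
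We give a short proof of the effective Pila--Wilkie theorem of Binyamini, Jones, Schmidt and Thomas, including its polynomial dependence on the degree and its versions for algebraic points, blocks and families. No form of Yomdin--Gromov parameterization is used. Instead, we cover a definable set by few pieces on which its osculating spaces move little, and observe that each piece lies very close to a linear subspace of small dimension. The same argument proves the original Pila--Wilkie Theorem.
\end{abstract}

\keywords{Pila--Wilkie Theorem, Pfaffian functions, effectivity, o-minimality, osculating spaces}
\subjclass[2020]{03C64, 11G99, 11U09}
\maketitle

\section{Introduction}\label{sec:intro}

For $X\subseteq\R^n$, let $X^{tr}$ be what remains of $X$ once all its connected infinite semialgebraic subsets have been removed. Write $H(\cdot)$ for the absolute multiplicative Weil height, and put
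\[
X(g,H)=\{x\in X:[\Q(x):\Q]\le g\text{ and }H(x_i)\le H\text{ for }i=1,\dots,n\}.
\]
Thus $X(1,H)$ consists of the rational points of $X$ of height at most $H$. By the Pila--Wilkie Theorem \cite{PW}, if $X$ is definable in an o-minimal expansion of the real field, then $\#X^{tr}(1,H)=O(H^\e)$ for every $\e>0$. Binyamini, Jones, Schmidt and Thomas \cite{BJST} made the implied constant effective for sets defined using Pfaffian functions. Our purpose is to give a much shorter proof of their theorem.

We need some terminology to state it. Let $U\subseteq\R^n$ be a product of open intervals. Analytic functions $f_1,\dots,f_l$ on $U$ form a \emph{Pfaffian chain} if they satisfy equations $\partial f_i/\partial x_j=P_{i,j}(x,f_1,\dots,f_i)$ with real polynomials $P_{i,j}$. For a real polynomial $P$, the function $P(x,f_1,\dots,f_l)$ is then called \emph{Pfaffian}, of \emph{format} $n+l$ and \emph{degree} $\deg P+\sum_{i,j}\deg P_{i,j}$. A subset of $U$ is \emph{semi-Pfaffian} if it is given by a boolean combination of conditions $f=0$ and $f>0$ on such functions. Its format is the largest of their formats, and its degree is the total of their degrees. A coordinate projection of a semi-Pfaffian set is called \emph{sub-Pfaffian}, and is assigned the same format and degree.

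\begin{thm}[\cite{BJST}]\label{thm:intro}
Let $k,d,g$ be positive integers and let $\e>0$. There are $c,\gamma>0$, effectively computable from $k$, $g$ and $\e$, such that every sub-Pfaffian set $X$ of format at most $k$ and degree at most $d$ satisfies
\[
\#X^{tr}(g,H)\le c\,d^{\gamma}H^{\e}\qquad\text{for all }H\ge1.
\]
\end{thm}

The case $g=1$ is \cite[Theorem 1.1]{BJST}. It is deduced there from a finer result, which covers the algebraic points of a restricted sub-Pfaffian family by blocks. We prove that result in full (Theorem \ref{thm:blocks}), along with its semi-rational form (Corollary \ref{cor:semi}) and the version for arbitrary formulas in unrestricted Pfaffian functions (Theorem \ref{thm:unres}).

The hard part of both \cite{PW} and \cite{BJST} is a parameterization theorem in the style of Yomdin \cite{Yomdin} and Gromov \cite{Gromov}: a bounded definable set is covered by boundedly many charts whose derivatives up to a given order are at most $1$. Binyamini and Novikov \cite{BNYG} streamlined its proof, and their version is followed in \cite{BJST} and in the simplified account of the Pila--Wilkie Theorem by Bhardwaj and van den Dries \cite{BD}. It still requires nested inductions on the dimension and on the partial derivatives, with a new change of variables at each step. Binyamini, Novikov and Zak \cite{BNZ} improved $H^\e$ to a power of $\log H$, and so gave a second proof of Theorem \ref{thm:intro}. They too construct charts with bounded derivatives, which cover the set up to a small error. There are also complex-analytic approaches, for subanalytic sets \cite{BNcomplex} and more recently for analytically generated structures and their expansions by the exponential \cite{Carmon,BCN}. These rest on Weierstrass polydiscs or on complex cells.

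We never bound a derivative, and so we need no charts of this kind. Consider first an arc in $\R^3$ with nonvanishing curvature. The Frenet equations show that its distance from its initial osculating plane is at most
\[
(\text{length})\cdot(\text{total curvature})\cdot(\text{total absolute torsion}).
\]
For a bounded definable curve, $O(1/\delta)$ cuts make all three factors at most $\delta$, and each piece is then within $\delta^3$ of a plane. This works in every dimension and to every order. Derivatives may be unbounded, but the spaces they span vary in compact Grassmannians. A definable set of dimension $k$ is therefore covered by $O(\delta^{-k})$ pieces on which the first $r$ of these spaces move by at most $\delta$, and $r$ integrations show that each piece is flat to order $\delta^r$. An auxiliary polynomial can be built from this flatness alone.

For Theorem \ref{thm:intro}, our only input about Pfaffian functions is the effective cell decomposition of Binyamini and Vorobjov \cite{BV}, which is also the starting point of \cite{BJST} and \cite{BNZ}. We do not recover the parameterization theorem of \cite{BJST}, which we bypass, or the polylogarithmic bound of \cite{BNZ}.

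The use of osculating spaces in place of parameterization is, as far as we know, new, but the other ingredients have precedents. Controlling position and normal direction together to get a second-order error is the method of Dudley \cite{Dudley} and Bronshteyn and Ivanov \cite{BI} for approximating convex bodies. The differential relation between successive osculating spaces is classical; see \cite{GH}. Lemma \ref{lem:paths} is a variant of the covering and path-length estimates in \cite{YC}. Constructing the auxiliary polynomial by the box principle follows Wilkie \cite{Wilkie} (see also \cite{Habegger}). The induction through semialgebraic cells is that of \cite{BD}, and the passage from restricted to unrestricted functions is due to Jones and Thomas \cite{JT}.

Section \ref{sec:prelims} states the results that we quote. Section \ref{sec:approx} contains the approximation theorem which replaces parameterization, and Section \ref{sec:counting} derives the counting results from it, ending with Theorem \ref{thm:intro}. Section \ref{sec:unres} treats general formulas in unrestricted Pfaffian functions.

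\section{Setting and Preliminaries}\label{sec:prelims}

\subsection{Restricted Pfaffian sets}
A \emph{restricted Pfaffian function} is the restriction of a Pfaffian function on $U$ to a bounded open box whose closure lies in $U$. It keeps its format and degree. These functions generate an o-minimal expansion of the real field, and until Section \ref{sec:unres} the word \emph{definable} refers to this structure, with parameters. We regard $X\subseteq\R^m\times\R^n$ as the family of its fibres $X_a\subseteq\R^n$, for $a\in\R^m$.

We use the following basic consequences of o-minimality, which involve no bounds; see \cite{vdD}. A definable function of one variable is piecewise constant or strictly monotone. A definable map on an open set is $C^r$ on a dense open subset, and a definable subset of $\R^k$ with empty interior has dimension less than $k$. Definable maps do not raise dimension. All but finitely many level sets of a definable function on a set of dimension $k$ have dimension less than $k$. A cell of dimension $k$ is mapped homeomorphically onto an open cell in $\R^k$ by a coordinate projection. The nonempty fibres of a cell are cells, and a single such projection serves for all of them.

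\subsection{Effective cell decomposition}
As in \cite{BV}, $\const(b)$ stands for a quantity bounded by an effectively computable function of $b$, and $\poly_b(D)$ for a quantity bounded by $(D+1)^{\const(b)}$. Dependence on $\e$ is always through $\lceil1/\e\rceil$. The letters $\F$ and $D$ denote positive integers.

Suppose that a set is presented as a finite union of projections of connected components of restricted semi-Pfaffian sets. Its \emph{*-format} is the maximum of the formats of these semi-Pfaffian sets, and its \emph{*-degree} is the sum of their degrees \cite[Definition 3]{BV}. In \cite{BV} all sets lie in a unit cube; the notions are carried over to $\R^n$ by a fixed semialgebraic homeomorphism $\R\to(0,1)$, as in \cite[Section 3]{BNZ}. We say that a set has \emph{complexity} $(\F,D)$ if it has a presentation of *-format at most $\F$ and *-degree at most $D$. The complexity of a map is that of its graph. By definition, $\F$ bounds the ambient dimension, and a union of $s$ sets of complexity $(\F,D)$ has complexity $(\F,sD)$.

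\begin{fact}[{\cite[Remark 10 and Theorems 1 and 2]{BV}}]\label{fact:BV}\leavevmode
\begin{enumerate}
\item[(a)] If $f$ is a restricted Pfaffian function of format at most $\F$ and degree at most $D$, then $\{f=0\}$ and $\{f>0\}$ have complexity $(\const(\F),\poly_\F(D))$.
\item[(b)] Consider a first-order formula of length $\ell$ built from $+$, $\cdot$, $<$, real constants, and predicates for sets of complexity $(\F,D)$. The set that it defines has complexity $(\const(\F,\ell),\poly_{\F,\ell}(D))$.
\item[(c)] Any $s$ subsets of $\R^n$ of complexity $(\F,D)$ admit a compatible cell decomposition of $\R^n$ into $\poly_\F(sD)$ cells of complexity $(\const(\F),\poly_\F(D))$.
\end{enumerate}
\end{fact}

While proving a bound of the form $\poly_b(D)$, we drop the subscript $b$, and call a set or map \emph{controlled} if it has complexity $(\const(b),\poly_b(D))$. By (b), anything defined from controlled objects by a formula of length $\const(b)$ is controlled, \emph{with bounds independent of the real constants in the formula}. By (c), a controlled set is a union of $\poly(D)$ controlled cells. In particular, if it is finite then it has $\poly(D)$ points.

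The \emph{degree} of a semialgebraic set is its degree as a semi-Pfaffian set with empty chain. For such sets we use cylindrical algebraic decomposition \cite[Chapters 5 and 11]{BPR}. Its cells are analytic, because their walls are roots of constant multiplicity.

\begin{fact}\label{fact:CAD}
A semialgebraic subset of $\R^n$ of degree at most $\Delta$ can be partitioned into $\const(n,\Delta)$ analytic semialgebraic cells of degree $\const(n,\Delta)$. Hence its connected components have degree $\const(n,\Delta)$.
\end{fact}

\section{Linear approximation}\label{sec:approx}

We write $|\cdot|$ for the euclidean norm, which is used for all distances and lengths, and $\|\cdot\|$ for the operator norm of a matrix. A \emph{path} is a continuous map on $[0,1]$. This section proves the following substitute for parameterization.

\begin{thm}\label{thm:approx}
Let $Z\subseteq\R^N$ be a definable set of complexity $(\F,D)$ and dimension at most $k$. Let $r$ be a positive integer and let $0<\delta\le1$. There is a collection of at most $\poly_{\F,r}(D)\,\delta^{-k}$ linear subspaces of $\R^N$, each of dimension at most $r^k$, such that every $z\in Z$ satisfies
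\[
\dist(z,L)\le\delta^r|z|
\]
for some $L$ in the collection.
\end{thm}

We need two lemmas. The first provides a small set of base points from which every point can be reached while a given bounded map moves only a little.

\begin{lemma}\label{lem:paths}
Let $\Phi:X\to[-1,1]^q$ be a continuous definable map of complexity $(\F,D)$, let $k=\dim X$ and let $0<\delta\le1$. There is a set $\Sigma\subseteq X$ of at most $\poly_\F(D)\,\delta^{-k}$ points such that every point of $X$ is joined to a point of $\Sigma$ by a definable path $\gamma$ in $X$ with $\length(\Phi\circ\gamma)\le\delta$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, take $\Sigma=X$. Otherwise, by Fact \ref{fact:BV}(c) and the inductive hypothesis, we may assume that $X$ is a cell of dimension $k$. After a coordinate projection, it is an open cell in $\R^k$. So $X$ is a union of open \emph{vertical intervals}, parallel to the last axis. Choose a point on each: the midpoint of a bounded interval, the point at distance $1$ from the end of a half-line, or the point with $x_k=0$ on a whole line. These points form a controlled set $X_0$ of dimension $k-1$.

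On a vertical interval, the points at which some $\Phi_i$ is neither locally constant nor locally strictly monotone form a finite controlled set. So there is a positive integer $B=\poly(D)$ such that each vertical interval splits into at most $B$ subintervals on which every $\Phi_i$ is monotone. Put $\rho=\delta/(2qB)$. Choose a set $T$ of at most $6/\rho$ real numbers which meets every subinterval of $[-1,1]$ of length greater than $\rho$. By avoiding finitely many values, we can arrange that all the level sets
\[
\{x\in X:\Phi_i(x)=t\},\qquad 1\le i\le q,\quad t\in T,
\]
have dimension less than $k$. Call these sets $X_1,\dots,X_s$. They are closed in $X$ and controlled, with bounds independent of $\delta$, and $s\le\poly(D)\,\delta^{-1}$.

Starting from $x\in X$, move along its vertical interval towards $X_0$, and stop at the first point $x'$ that lies in $X_0\cup\dots\cup X_s$. Before $x'$ is reached no $\Phi_i$ takes a value in $T$, so each $\Phi_i$ stays in an interval of length at most $\rho$. The restriction of $\Phi$ to the segment $[x,x']$ therefore has length at most $qB\rho=\delta/2$.

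Now apply the inductive hypothesis, with $\delta/2$, to each nonempty $X_j$, and let $\Sigma$ be the union of the resulting sets. We can continue from $x'$ to $\Sigma$ at a further cost of at most $\delta/2$, and
\[
\#\Sigma\le(s+1)\poly(D)\,(\delta/2)^{-(k-1)}\le\poly(D)\,\delta^{-k}.\qedhere
\]
\end{proof}

The second lemma is pure calculus. Let $U\subseteq\R^k$ be open and let $f:U\to\R^N$ be $C^r$. For $u\in U$ and $0\le j\le r$, define the \emph{osculating space}
\[
O_j(u)=\spn\{\partial^\alpha f(u):\alpha_1+\dots+\alpha_k\le j\}\subseteq\R^N,
\]
and let $\Pi_j(u)$ be the matrix of the orthogonal projection onto it. Note that
\[
f(u)\in O_0(u)\subseteq O_1(u)\subseteq\dots\subseteq O_r(u),\qquad\dim O_{r-1}(u)\le r^k.
\]
However large the derivatives of $f$ may be, the map
\begin{equation}\label{eq:Phi}
\Phi=(\Pi_0,\dots,\Pi_{r-1})
\end{equation}
takes its values in $[-1,1]^{rN^2}$.

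\begin{lemma}\label{lem:osc}
Suppose that $\dim O_j$ is locally constant on $U$ for each $j<r$. Then $\Phi$ is $C^1$. Moreover, if $\gamma$ is a path in $U$ from $u_0$ to $u$ which is $C^1$ outside a finite set, and $\length(\Phi\circ\gamma)\le\delta$, then
\[
\dist\bigl(f(u),O_{r-1}(u_0)\bigr)\le\delta^r|f(u)|.
\]
\end{lemma}

\begin{proof}
Let $j<r$. Near any point, some fixed list of derivatives of $f$ of order at most $j$ is a basis of $O_j$. If $E$ is the matrix with these columns, then $\Pi_j=EG$, where $G=(E^{\mathsf T}E)^{-1}E^{\mathsf T}$. (If the list is empty, then $\Pi_j=0$.) So $\Pi_j$ is $C^1$, and $\partial_i\Pi_j=(\partial_iE)G+E\,\partial_iG$. The columns of both $E$ and $\partial_iE$ lie in $O_{j+1}$, whence
\begin{equation}\label{eq:frenet}
\partial_i\Pi_j=\Pi_{j+1}\,\partial_i\Pi_j .
\end{equation}

Regard each $\Pi_j$ as a function on $[0,1]$ by composing with $\gamma$. Let $Q$ be the orthogonal projection onto $O_{r-1}(u_0)^\perp$, and put $m_j=\sup_{t}\|Q\Pi_j(t)\|$. For $j<r$ we have $Q\Pi_j(0)=0$, so \eqref{eq:frenet} gives
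\[
m_j\le\int_0^1\|Q\Pi_j'\|\,dt=\int_0^1\|Q\Pi_{j+1}\Pi_j'\|\,dt\le m_{j+1}\int_0^1\|\Pi_j'\|\,dt\le\delta\,m_{j+1}.
\]
Since $m_r\le1$, it follows that $m_0\le\delta^r$. Finally, the distance in question is $|Qf(u)|=|Q\Pi_0(1)f(u)|\le m_0|f(u)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
The conclusion weakens as $k$ grows, so we may take $k=\dim Z$, and we use induction on $k$. If $k=0$, take the span of each point of $Z$. Otherwise we may assume, as before, that $Z$ is a cell of dimension $k$. Inverting a coordinate projection gives a controlled bijection $f:V\to Z$ with $V\subseteq\R^k$ open.

Let $U$ be the set of points of $V$ near which $f$ is $C^r$ and $\dim O_0,\dots,\dim O_{r-1}$ are constant. The rank of a continuous matrix function is locally constant on a dense open set, so $U$ is open and dense in $V$. Derivatives of order at most $r$, their spans, and the projections onto these spans are defined by formulas of length $\const(\F,r)$. Hence $U$ and the map $\Phi$ of \eqref{eq:Phi} are controlled.

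The controlled set $f(V\setminus U)$ has dimension less than $k$, so the inductive hypothesis deals with it. For $f(U)$, let $\Sigma\subseteq U$ be given by Lemma \ref{lem:paths} applied to $\Phi$. Definable paths are $C^1$ outside a finite set, so by Lemma \ref{lem:osc} the subspaces $O_{r-1}(u_0)$, for $u_0\in\Sigma$, are as required.
\end{proof}

\section{Effective counting}\label{sec:counting}

We use two elementary properties of the height; see \cite[Chapter 3]{Waldschmidt}. First, a nonzero real algebraic number $\beta$ of degree at most $g$ satisfies
\begin{equation}\label{eq:liouville}
H(\beta)^{-g}\le|\beta|\le H(\beta)^g.
\end{equation}
Second, if $P\in\Z[X_1,\dots,X_n]$ has degree at most $e$ in each variable, and $\lambda$ is the sum of the absolute values of its coefficients, then for $P\ne0$ and algebraic $x_1,\dots,x_n$ we have
\begin{equation}\label{eq:height}
H(P(x))\le\lambda\,H(x_1)^e\cdots H(x_n)^e .
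\end{equation}

\begin{propn}\label{prop:hyper}
Let $n,g$ be positive integers and let $\e>0$. There is a positive integer $e=\const(n,g,\e)$ such that the following holds. If $X\subseteq\R^n$ is definable, of complexity $(\F,D)$ and dimension less than $n$, and if $H\ge1$, then $X(g,H)$ is covered by the zero sets of at most $\poly_{\F,g,\e}(D)H^\e$ nonzero polynomials of degree less than $e$ in each variable.
\end{propn}

\begin{proof}
Put
\[
q=g+2,\qquad t=2gn^2q^2\lceil1/\e\rceil,\qquad e=qt^{n-1},\qquad r=t^n,\qquad N=e^n.
\]
These choices ensure that $r^{n-1}\le N/q$, while $e/r=q/t$ is small. Let $v(x)\in\R^N$ be the vector of all monomials in $x$ of degree less than $e$ in each variable. Let $A$ be the least integer with
\begin{equation}\label{eq:A}
A>3N^{g+2}H^{2gne}.
\end{equation}
Apply Theorem \ref{thm:approx} to the controlled set $v(X)$, with $k=n-1$ and $\delta=A^{-q/r}$. We obtain at most
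\[
\poly(D)A^{nq/r}\le\poly(D)H^{2gn^2q^2/t}\le\poly(D)H^\e
\]
subspaces, each of dimension at most $N/q$. Fix one of them, $L$. It suffices to find a single polynomial vanishing at every $x\in X(g,H)$ for which
\begin{equation}\label{eq:near}
\dist(v(x),L)\le A^{-q}|v(x)|.
\end{equation}

Project the $(A+1)^N$ vectors of $\{0,\dots,A\}^N$ orthogonally to $L$. Their images lie in a cube in $L$ of side $2\sqrt N A$. Dividing each side into $A^q$ equal parts gives at most $A^N$ small cubes, so two of the vectors land in the same one. Their difference is a nonzero $p\in\Z^N$, with entries at most $A$ in absolute value, whose projection to $L$ has norm at most $2NA^{1-q}$. Let $P(x)=\langle p,v(x)\rangle$.

Suppose that $x\in X(g,H)$ satisfies \eqref{eq:near}. By \eqref{eq:liouville} we have $|v(x)|\le NH^{gne}$. Splitting $v(x)$ into its components in $L$ and $L^\perp$, and then using \eqref{eq:A}, we get
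\[
|P(x)|\le\bigl(2NA^{1-q}+\sqrt NA\cdot A^{-q}\bigr)|v(x)|\le3N^2A^{-g-1}H^{gne}<(NAH^{ne})^{-g}.
\]
But $P(x)$ has degree at most $g$, and height at most $NAH^{ne}$ by \eqref{eq:height}. So \eqref{eq:liouville} forces $P(x)=0$.
\end{proof}

By a \emph{basic block} of degree at most $\Delta$ we mean a nonempty connected definable set which is relatively open in a connected semialgebraic analytic submanifold of $\R^n$ of degree at most $\Delta$. Points are allowed. Such a set is also a basic block in the sense of \cite{Pila,BJST}. A \emph{basic block family} is a definable family whose nonempty fibres are basic blocks.

We can now prove the main counting result of \cite{BJST}, which is Theorem 4.4 there and is an effective form of a theorem of Pila \cite{Pila}.

\begin{thm}\label{thm:blocks}
Let $X\subseteq\R^m\times\R^n$ be a definable family of complexity $(\F,D)$, let $g$ be a positive integer and let $\e>0$. There are $m'\ge0$ and a definable family $Y\subseteq\R^{m+m'}\times\R^n$, of complexity $(\const(\F,g,\e),\poly_{\F,g,\e}(D))$, such that the following hold.
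\begin{enumerate}
\item Each nonempty fibre $Y_{(a,b)}$ is a basic block of degree $\const(n,g,\e)$ contained in $X_a$.
\item For each $a\in\R^m$ and $H\ge1$, the set $X_a(g,H)$ is covered by at most $\poly_{\F,g,\e}(D)H^\e$ of the fibres $Y_{(a,b)}$.
\end{enumerate}
\end{thm}

\begin{proof}
It is enough to find $\poly(D)$ controlled families which each satisfy (1) and together satisfy (2). Indeed, we can then pad their parameters with zeros to a common length, add the index of the family as a further parameter, and take the union.

We use induction on $n$. For $n=0$, take $Y=X$. For $n\ge1$, partition $X$ into $\poly(D)$ controlled cells. The cells whose fibres are open in $\R^n$ satisfy (1), and we include them among our families. Let $R$ be the union of the other cells. Each $R_a$ is controlled and has dimension less than $n$. By Proposition \ref{prop:hyper}, applied with $\e/2$, the set $R_a(g,H)$ is covered by the zero sets of at most $\poly(D)H^{\e/2}$ nonzero polynomials of degree less than $e=\const(n,g,\e)$ in each variable.

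Identify such polynomials with their coefficient vectors, and use Fact \ref{fact:CAD} to partition
\[
\{(P,x)\in(\R^{e^n}\setminus\{0\})\times\R^n:P(x)=0\}
\]
into $\const(n,g,\e)$ analytic semialgebraic cells. Let $S$ be one of them. There are $k<n$ and a coordinate projection $\pi:\R^n\to\R^k$ which restricts, on every nonempty fibre $S_P$, to an analytic diffeomorphism onto an open set. Apply the inductive hypothesis, with $\e/2$, to the controlled family with fibres $\pi(X_a\cap S_P)$ and parameters $(a,P)$. Call the resulting family $W$, and define a controlled family $Y^S$ by
\[
Y^S_{(a,P,b)}=S_P\cap\pi^{-1}\bigl(W_{(a,P,b)}\bigr).
\]

We check that $Y^S$ satisfies (1). The displayed fibre lies in $X_a$, because $W_{(a,P,b)}\subseteq\pi(X_a\cap S_P)$ and $\pi$ is injective on $S_P$. Suppose that $W_{(a,P,b)}$ is a basic block, open in the semialgebraic submanifold $T$ of degree $\const(n,g,\e)$. Then the displayed fibre is connected and open in the submanifold $S_P\cap\pi^{-1}(T)$. It is therefore open in a component of this submanifold, which has degree $\const(n,g,\e)$ by Fact \ref{fact:CAD}.

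As for (2), the projection $\pi$ increases neither degrees nor heights. So, for each $P$, the set $(X_a\cap S_P)(g,H)$ is covered by at most $\poly(D)H^{\e/2}$ fibres $Y^S_{(a,P,b)}$. Summing over the cells $S$ and over the polynomials $P$ found above, we cover $R_a(g,H)$ by at most $\poly(D)H^\e$ fibres.
\end{proof}

The semi-rational version \cite[Theorem 4.5]{BJST} follows by the argument of Habegger and Pila \cite{HP}. For $X\subseteq\R^\ell\times\R^m\times\R^n$, let $X^{iso}$ be the set of $(a,x,y)\in X$ such that $y$ is an isolated point of $X_{(a,x)}$.

\begin{cor}\label{cor:semi}
Let $X\subseteq\R^\ell\times\R^m\times\R^n$ be definable of complexity $(\F,D)$, let $g$ be a positive integer and let $\e>0$. There are $\poly_{\F,g,\e}(D)$ basic block families $W^{(j)}\subseteq\R^{\ell+k_j}\times\R^m$ and continuous definable maps $\phi^{(j)}:W^{(j)}\to\R^n$, all of complexity $(\const(\F,g,\e),\poly_{\F,g,\e}(D))$, such that the following hold.
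\begin{enumerate}
\item The graph of each map $\phi^{(j)}(a,b,\cdot)$ is contained in $X^{iso}_a$.
\item For each $a\in\R^\ell$ and $H\ge1$, the points $(x,y)\in X_a^{iso}$ with $x\in\R^m(g,H)$ are covered by at most $\poly_{\F,g,\e}(D)H^\e$ of these graphs.
\end{enumerate}
\end{cor}

\begin{proof}
The set $X^{iso}$ is controlled and has finite fibres over $\R^\ell\times\R^m$. By cell decomposition it is the union of $\poly(D)$ graphs of continuous controlled maps $h:E\to\R^n$. For each of these, apply Theorem \ref{thm:blocks} to $E\subseteq\R^\ell\times\R^m$ to obtain $W$, and put $\phi(a,b,x)=h(a,x)$.
\end{proof}

It remains to pass to unrestricted sub-Pfaffian sets, which we do by exhaustion as in \cite{JT,BJST}.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Write $X=\pi(Z)$, where $Z\subseteq U$ is semi-Pfaffian of format at most $k$ and degree at most $d$, and fix $H$. The set $X(g,H)$ is finite, so some bounded open box $B$ with closure in $U$ contains a point of $Z$ above each of its points. Then $X'=\pi(Z\cap B)$ satisfies $X(g,H)\subseteq X'\subseteq X$.

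At most $d$ nonconstant functions occur in the definition of $Z$. Apply Fact \ref{fact:BV}(c) to $B$ and to the subsets of $B$ on which these functions are zero or positive. Since $Z\cap B$ is a union of the resulting cells, $X'$ has complexity $(\const(k),\poly_k(d))$, whatever the box $B$. By Theorem \ref{thm:blocks}, the set $X(g,H)$ is covered by at most $\poly_{k,g,\e}(d)H^\e$ basic blocks contained in $X$.

In a basic block of positive dimension, every point has a connected infinite semialgebraic neighbourhood. Such blocks do not meet $X^{tr}$, and all other blocks are single points. Hence $\#X^{tr}(g,H)\le\poly_{k,g,\e}(d)H^\e$.
\end{proof}

\section{General formulas in unrestricted Pfaffian functions}\label{sec:unres}

Now let \emph{definable} refer to the expansion $\R_{\mathrm{Pfaff}}$ of the real field by all Pfaffian functions on the spaces $\R^n$. As in \cite[Section 6]{BJST}, the input is a theorem of Gabrielov, which gives effective bounds but not polynomial ones.

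\begin{fact}[{\cite[Theorems 3.10, 3.13 and 6.1]{Gabrielov}}]\label{fact:Gab}
Formulas of $\R_{\mathrm{Pfaff}}$ can be assigned a \emph{format} with the following properties. The format of a disjunction, negation or existential quantification is effectively bounded in terms of the formats of its constituents. The formats of $x=a$ and $x>a$ are bounded independently of $a\in\R$. A formula of format $\F$ defines a set with $\const(\F)$ connected components.
\end{fact}

We say that $X\subseteq\R^n$ has format at most $\F$ if $n\le\F$ and $X$ is defined by a formula of format at most $\F$. The following contains \cite[Theorem 6.3]{BJST}.

\begin{thm}\label{thm:unres}
Theorem \ref{thm:blocks} and Corollary \ref{cor:semi} hold for families of format at most $\F$ in $\R_{\mathrm{Pfaff}}$, with each $\poly_{\F,g,\e}(D)$ replaced by $\const(\F,g,\e)$, and with all the families and maps produced having format $\const(\F,g,\e)$.
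\end{thm}

\begin{proof}
Besides o-minimality, those proofs use only parts (b) and (c) of Fact \ref{fact:BV} and the bound for finite unions. Fact \ref{fact:Gab} gives the analogues of (b) and of the union bound, with $\const$ in place of $\poly$. The analogue of (c) follows by the usual construction (as in \cite[Proposition 6.2]{BJST}), which we include for completeness.

Let $X_1,\dots,X_s\subseteq\R^n$ have format at most $\F$. We use induction on $n$, the case $n=0$ being trivial. For $u\in\R^{n-1}$, list the boundary points of all the fibres $(X_i)_u$ as $y_1(u)<\dots<y_{\nu(u)}(u)$. Then $\nu(u)$ is $\const(\F,s)$. Partition $\R^{n-1}$ according to the value of $\nu(u)$, and according to which of these points and of the complementary intervals lie in which $(X_i)_u$. On a part $T$, the discontinuities of $(y_1,\dots,y_\nu)|_T$ form a subset of smaller dimension. Split off this subset and repeat the process on it. This divides $T$ into at most $n$ sets, on each of which the $y_j$ are continuous. The number and the formats of all these sets are $\const(\F,s)$. By induction, take a cell decomposition of $\R^{n-1}$ compatible with them, and cut the cylinder over each cell along the graphs of the $y_j$. The result is compatible with the $X_i$ and consists of $\const(\F,s)$ cells of format $\const(\F,s)$.
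\end{proof}

\begin{rmk}
In any o-minimal expansion of the real field, applying a fixed formula to the members of a definable family yields a definable family, and cell decomposition is uniform in families. With these two facts in place of Fact \ref{fact:BV}(b) and (c), the proofs of Theorems \ref{thm:approx} and \ref{thm:blocks} give constants depending only on the initial family and on $r$, or on $g$ and $\e$. So the original counting theorems of \cite{PW} and \cite{Pila} also need no parameterization.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BPR}
S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in Real Algebraic Geometry}, second ed., Springer, Berlin, 2006.

\bibitem{BD}
N.~Bhardwaj and L.~van den Dries, \emph{On the Pila--Wilkie theorem}, Expo. Math. \textbf{40} (2022), 495--542.

\bibitem{BCN}
G.~Binyamini, O.~Carmon and D.~Novikov, \emph{Logarithmic--exponential preparation in sharply o-minimal structures}, 2026, arXiv:2609.20668.

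\bibitem{BJST}
G.~Binyamini, G.~O.~Jones, H.~Schmidt and M.~E.~M.~Thomas, \emph{An effective Pila--Wilkie theorem for sets definable using Pfaffian functions, with some diophantine applications}, 2023, arXiv:2301.09883.

\bibitem{BNcomplex}
G.~Binyamini and D.~Novikov, \emph{The Pila--Wilkie theorem for subanalytic families: a complex analytic approach}, Compos. Math. \textbf{153} (2017), 2171--2194.

\bibitem{BNYG}
G.~Binyamini and D.~Novikov, \emph{The Yomdin--Gromov algebraic lemma revisited}, Arnold Math. J. \textbf{7} (2021), 419--430.

\bibitem{BNZ}
G.~Binyamini, D.~Novikov and B.~Zak, \emph{Wilkie's conjecture for Pfaffian structures}, Ann. of Math. (2) \textbf{199} (2024), 795--821; arXiv:2202.05305.

\bibitem{BV}
G.~Binyamini and N.~Vorobjov, \emph{Effective cylindrical cell decompositions for restricted sub-Pfaffian sets}, Int. Math. Res. Not. (2022), no.~5, 3493--3510.

\bibitem{BI}
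E.~M.~Bronshteyn and L.~D.~Ivanov, \emph{The approximation of convex sets by polyhedra}, Siberian Math. J. \textbf{16} (1975), 852--853.

\bibitem{Carmon}
O.~Carmon, \emph{Analytically generated sharply o-minimal structures}, 2026, arXiv:2604.06144.

\bibitem{vdD}
L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, London Math. Soc. Lecture Note Ser., vol.~248, Cambridge University Press, 1998.

\bibitem{Dudley}
R.~M.~Dudley, \emph{Metric entropy of some classes of sets with differentiable boundaries}, J. Approx. Theory \textbf{10} (1974), 227--236.

\bibitem{Gabrielov}
A.~Gabrielov, \emph{Relative closure and the complexity of Pfaffian elimination}, Discrete and Computational Geometry, Algorithms Combin., vol.~25, Springer, Berlin, 2003, pp.~441--460.

\bibitem{GH}
P.~Griffiths and J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{12} (1979), 355--452.

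\bibitem{Gromov}
M.~Gromov, \emph{Entropy, homology and semialgebraic geometry}, Ast\'erisque \textbf{145--146} (1987), 225--240.

\bibitem{Habegger}
P.~Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. (N.S.) \textbf{24} (2018), 1633--1675.

\bibitem{HP}
P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 813--858.

\bibitem{JT}
G.~O.~Jones and M.~E.~M.~Thomas, \emph{Effective Pila--Wilkie bounds for unrestricted Pfaffian surfaces}, Math. Ann. \textbf{381} (2021), 729--767.

\bibitem{Pila}
J.~Pila, \emph{On the algebraic points of a definable set}, Selecta Math. (N.S.) \textbf{15} (2009), 151--170.

\bibitem{PW}
J.~Pila and A.~J.~Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem{Waldschmidt}
M.~Waldschmidt, \emph{Diophantine Approximation on Linear Algebraic Groups}, Grundlehren Math. Wiss., vol.~326, Springer, Berlin, 2000.

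\bibitem{Wilkie}
A.~J.~Wilkie, \emph{Rational points on definable sets}, O-Minimality and Diophantine Geometry, London Math. Soc. Lecture Note Ser., vol.~421, Cambridge University Press, 2015, pp.~41--65.

\bibitem{Yomdin}
Y.~Yomdin, \emph{$C^k$-resolution of semialgebraic mappings. Addendum to ``Volume growth and entropy''}, Israel J. Math. \textbf{57} (1987), 301--317.

\bibitem{YC}
Y.~Yomdin and G.~Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math., vol.~1834, Springer, Berlin, 2004.

\end{thebibliography}

\end{document}
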